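\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\tr}{tr}

\title{\bf Critical Points of Determinantal \\ Point Processes via Schur Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the formula of Friedman, Sturmfels and Zubkov for
the number of critical points of the log-likelihood of a determinantal point process.
It uses one Schur complement induction, the matrix form of the gradient,
and a dimension count.
\end{abstract}

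\section{Introduction}

A determinantal point process (DPP) draws a subset $I$ of $[n]=\{1,\ldots,n\}$ with
probability $\det(\Theta_I)/\det(\Theta+\Id_n)$. Here $\Theta=(\theta_{ij})$ is a
positive-definite matrix and $\Theta_I$ is its principal submatrix on $I$.
These distributions form a model $\mathcal{M}_n$, with Zariski closure
$\mathcal{V}_n\subseteq\PP^{2^n-1}$.
We work in the chart $p_\emptyset=1$, where the parametrization is the
{\em principal minor map}
$$ \varphi:\ \Sym_n(\CC)\,\to\,\CC^{2^n},\qquad
\Theta\,\mapsto\, p=\bigl(\det(\Theta_I)\bigr)_{I\subseteq[n]}. $$
The coordinate sum $Z=\sum_I p_I$ pulls back to $\det(\Theta+\Id_n)$.
Let $U_n\subset\mathcal{V}_n$ be the open set on which $Z$ and all $p_I$ are nonzero,
and put $X_n=\varphi^{-1}(U_n)$.

A data vector $u\in\CC^{2^n}$, with coordinate sum $|u|$, defines an implicit
log-likelihood on $U_n$ and a parametric log-likelihood on $X_n$:
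\begin{equation}\label{eq:loglike}
\ell_u(p)\,=\sum_{I\subseteq[n]}u_I\log(p_I/Z),\qquad
L_u(\Theta)\,=\sum_{I\subseteq[n]}u_I\log\det(\Theta_I)-|u|\log\det(\Theta+\Id_n).
\end{equation}
Thus $L_u=\ell_u\circ\varphi$. As usual, critical points of $\ell_u$ are taken on the
smooth locus of $U_n$. Their number for generic $u$ is the {\em ML degree} $\mu_n$
of $\mathcal{V}_n$; see \cite{HuhS}. Generic means outside a proper subvariety of
$\CC^{2^n}$. No such subvariety contains all real vectors, so generic real data are included.

\begin{example}[$n=2$]
The map $\varphi(\Theta)=(1,\theta_{11},\theta_{22},\theta_{11}\theta_{22}-\theta_{12}^2)$
is a double cover of $\CC^3$, ramified along $\theta_{12}=0$.
For generic $u$, the only critical point of $\ell_u$ is $u/u_\emptyset$, and it lifts
to two critical points of $L_u$. On the plane $\theta_{12}=0$, the equations split into
two problems with $n=1$. These supply a third critical point.
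\end{example}

Friedman, Sturmfels and Zubkov \cite[Theorem 3.1]{FSZ} extended this count to all $n$,
as a sum over set partitions. They restrict $L_u$ to block-diagonal matrices,
control the remaining partial derivatives through the associated primes of a monomial
ideal, and then argue separately that no critical point was missed.
Two facts enter there without proof: a matrix with only one block lies in a fiber of
$\varphi$ made of $2^{n-1}$ reduced points, and for generic data the blocks of a critical
point have no zero entries.

We keep their indexing by set partitions and marginal data, and give a simpler argument
that also proves both facts. The monomial ideal is not needed, because the gradient of
$L_u$ at a block-diagonal matrix is visibly block-diagonal. We take this observation from
Brunel, Moitra, Rigollet and Urschel \cite[proof of Theorem 11]{BMRU}, who used it for
data in the model.

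The substance lies in the first fact, whose two halves were known by separate arguments.
The fibers of $\varphi$ were determined by Engel and Schneider \cite{ES} using chordless
cycles; see Al~Ahmadieh \cite{Al} for another approach. Injectivity of the differential
was shown for positive-definite matrices in \cite[Section 3.2]{Rates}, by expanding
cofactors along shortest paths. Our contribution is that injectivity in size $n-1$
yields both halves in size $n$, so a single short induction replaces the two arguments.
Its tool, the Schur complement, is familiar in the reconstruction of matrices from
principal minors \cite{GT}. For the second fact we use the standard dimension count on the
likelihood correspondence \cite{HuhS}. None of these results is assumed below.

Section \ref{sec2} carries out the induction. Section \ref{sec3} states the theorem of
\cite{FSZ} and proves it.

\section{Bordered Matrices}\label{sec2}

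The {\em graph} of $\Theta\in\Sym_n(\CC)$ has vertex set $[n]$ and an edge $\{i,j\}$
for each nonzero off-diagonal entry $\theta_{ij}$. We call $\Theta$ {\em connected} if its
graph is connected. The symbol $\Theta_I^{-1}$ denotes the inverse of $\Theta_I$, padded
with zeros to the size of $\Theta$; in particular $\Theta_\emptyset^{-1}=0$.
With this convention, the derivative of $\log\det(\Theta_I)$ in a direction
$H\in\Sym_n(\CC)$ is $\tr(\Theta_I^{-1}H)$.

Suppose that $p=\varphi(\Theta)$ has no zero coordinate, and split off the last row and column:
$$ \Theta\,=\,\begin{bmatrix}A&b\\ b^T&c\end{bmatrix}. $$
Schur's formula $\det(\Theta_{I\cup\{n\}})=\det(A_I)\,(c-b^TA_I^{-1}b)$ gives
\begin{equation}\label{eq:schur}
c\,=\,p_n\qquad\text{and}\qquad
b^TA_I^{-1}b\,=\,p_n-p_{I\cup\{n\}}/p_I\quad\text{for all } I\subseteq[n-1].
\end{equation}

\begin{example}[$n=3$]
Here $b=(\theta_{13},\theta_{23})^T$, and the nonzero quadrics in (\ref{eq:schur}) are
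$$ \frac{\theta_{13}^2}{\theta_{11}},\qquad\frac{\theta_{23}^2}{\theta_{22}},\qquad
\frac{\theta_{22}\theta_{13}^2-2\theta_{12}\theta_{13}\theta_{23}+\theta_{11}\theta_{23}^2}
{\theta_{11}\theta_{22}-\theta_{12}^2}. $$
If $A$ is connected, so that $\theta_{12}\neq0$, then they span all quadratic forms in $b$.
Hence $A$ and $p$ determine $b$ up to sign. The same happens in every size.
\end{example}

\begin{lemma}\label{lem:main}
Let $\Theta\in\Sym_n(\CC)$ be connected, with all principal minors nonzero.
\begin{itemize}
\item[\rm(a)] The differential of $\varphi$ at $\Theta$ is injective.
\item[\rm(b)] The fiber of $\varphi$ through $\Theta$ is
$\{D\Theta D: D={\rm diag}(\pm1,\ldots,\pm1)\}$. It has $2^{n-1}$ elements.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Relabel so that $n$ is a leaf of a
spanning tree of the graph. Then $A$ is connected and $b\neq0$.
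For $x,y\in\CC^{n-1}$ we have
\begin{equation}\label{eq:key}
x^TA_I^{-1}y=0\ \text{ for all } I\subseteq[n-1]
\qquad\Longrightarrow\qquad x=0\ \text{ or }\ y=0.
\end{equation}
Indeed, $H=xy^T+yx^T$ satisfies $\tr(A_I^{-1}H)=2x^TA_I^{-1}y=0$ for all $I$,
so $H=0$ by (a) for $A$. Thus $z^THz=2(x^Tz)(y^Tz)$ is the zero polynomial in $z$,
and one of its factors vanishes.

(a) Let $(\dot A,\dot b,\dot c)$ be in the kernel of the differential.
Then $\dot A=0$ by induction. Differentiating (\ref{eq:schur}) now gives $\dot c=0$ and
$b^TA_I^{-1}\dot b=0$ for all $I$. Since $b\neq0$, we get $\dot b=0$ from (\ref{eq:key}).

(b) Conjugation by $D$ preserves principal minors. Conversely, let $\Theta'$, with parts
$A',b',c'$, have the same principal minors as $\Theta$. By induction, we may conjugate
$\Theta'$ by some $D$ so that $A'=A$. Then (\ref{eq:schur}) gives $c'=c$ and
$(b'-b)^TA_I^{-1}(b'+b)=0$ for all $I$. So $b'=\pm b$ by (\ref{eq:key}), and this sign is
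absorbed by the last entry of $D$. Finally, $D\Theta D=\Theta$ holds exactly when the signs
agree along every edge, that is, when $D=\pm\Id_n$. The fiber thus has $2^n/2$ elements.
\end{proof}

The entries of any $\Theta\in\Sym_n(\CC)$ satisfy monic equations over its principal minors:
\begin{equation}\label{eq:finite}
\theta_{ii}\,=\,p_i\qquad\text{and}\qquad\theta_{ij}^2\,=\,p_ip_j-p_{ij}.
\end{equation}
Hence $\varphi$ is a finite morphism, so it is closed in both the Zariski and the Euclidean
topology (compare \cite{HoS}). Positive-definite matrices are Zariski dense in $\Sym_n(\CC)$,
so the image of $\varphi$ is the whole chart $p_\emptyset=1$ of $\mathcal{V}_n$.
Therefore $\varphi:X_n\to U_n$ is a closed surjection, and $U_n$ is irreducible.

\begin{corollary}\label{cor:local}
If $\Theta\in X_n$ is connected, then $\varphi(\Theta)$ is a smooth point of $U_n$, and
$\varphi:X_n\to U_n$ is a local biholomorphism at $\Theta$.
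\end{corollary}

\begin{proof}
By Lemma \ref{lem:main}(a), $\varphi$ maps a small open ball $N\subset X_n$ around $\Theta$
biholomorphically onto a complex submanifold of $\CC^{2^n}$. We may assume that all matrices
in $N$ are connected. By (b), the set $\varphi^{-1}(\varphi(N))=\bigcup_D DND$ is open.
As $\varphi$ is a closed surjection, $\varphi(N)$ is open in $U_n$.
\end{proof}

\section{Block Decompositions}\label{sec3}

Let $\mathcal{P}_n$ be the set of partitions $\pi=\{\pi_1,\ldots,\pi_k\}$ of $[n]$
into nonempty parts, and write $|\pi|=k$. The components of the graph of a symmetric matrix
form such a partition. So every $\Theta$ is uniquely a direct sum
$\Theta_{\pi_1}\oplus\cdots\oplus\Theta_{\pi_k}$ of connected matrices, its {\em blocks}.
The {\em marginal} of the data $u$ on a subset $B\subseteq[n]$ is the vector $u^B$ with coordinates
$$ u^B_J\,=\sum_{I\,:\,I\cap B=J}u_I\qquad\text{for } J\subseteq B. $$
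Note that $|u^B|=|u|$. Part (i) below makes precise the assertion in \cite{FSZ} that the
critical points come from likelihood equations on the models $\mathcal{M}_r$ with $r\leq n$.

\begin{theorem}[Friedman--Sturmfels--Zubkov]\label{thm:main}
Let $u\in\CC^{2^n}$.
\begin{itemize}
\item[\rm(i)] A symmetric matrix $\Theta$ with blocks $\Theta_{\pi_1},\ldots,\Theta_{\pi_k}$
is a critical point of $L_u$ if and only if, for each $i$, the vector of principal minors of
$\Theta_{\pi_i}$ is a critical point of $\ell_{u^{\pi_i}}$ on $U_{|\pi_i|}$.
\item[\rm(ii)] For generic $u$, the blocks of every critical point have no zero entries,
and the number of complex critical points of $L_u$ is
\begin{equation}\label{eq:count}
\sum_{\pi\in\mathcal{P}_n}\,\prod_{i=1}^{|\pi|}\bigl(\,2^{|\pi_i|-1}\mu_{|\pi_i|}\,\bigr).
\end{equation}
\end{itemize}
\end{theorem}

\begin{example}
We have $\mu_1=\mu_2=1$, and $\mu_3=13$ by \cite[Example 2.2.10]{DSS}.
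So generic data for $n=3$ give $4\cdot13$ critical points with one block,
$3\cdot2$ with two blocks, and one with three blocks. This is the total of $59$ found in \cite{FSZ}.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) The pairing $\tr(GH)$ is nondegenerate on $\Sym_n(\CC)$. Hence the critical points of
$L_u$ are the zeros in $X_n$ of the gradient
\begin{equation}\label{eq:grad}
\nabla L_u(\Theta)\,=\sum_{I\subseteq[n]}u_I\,\Theta_I^{-1}\,-\,|u|\,(\Theta+\Id_n)^{-1}.
\end{equation}
Determinants and inverses of block-diagonal matrices are computed block by block.
So $\Theta$ lies in $X_n$ if and only if each $\Theta_{\pi_i}$ lies in $X_{|\pi_i|}$, and then
$\Theta_I^{-1}=\bigoplus_i(\Theta_{\pi_i})^{-1}_{I\cap\pi_i}$.
Collecting terms in (\ref{eq:grad}), we obtain an identity of $n\times n$ matrices:
$$ \nabla L_u(\Theta)\,=\,\nabla L_{u^{\pi_1}}(\Theta_{\pi_1})\,\oplus\,\cdots\,\oplus\,
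\nabla L_{u^{\pi_k}}(\Theta_{\pi_k}). $$
By Corollary \ref{cor:local}, the $i$th summand vanishes exactly when
$\varphi(\Theta_{\pi_i})$ is critical for $\ell_{u^{\pi_i}}$.

(ii) Fix $r\leq n$ and put $d=\dim U_r$. Let $Y$ be the set of smooth points of $U_r$ at
which $p_ip_j=p_{ij}$ for some $i\neq j$. By (\ref{eq:finite}), these are the smooth points
whose preimages have a zero entry. Thus $Y$ is a proper closed subset of the smooth locus,
and $\dim Y<d$.

We claim that $\ell_v$ has no critical point in $Y$ when $v\in\CC^{2^r}$ is generic.
We have ${\rm d}\ell_v=\sum_I v_I\,\omega_I$, where $\omega_I={\rm d}\log(p_I/Z)$.
These forms span the cotangent space at each smooth point $p$, because
$\omega_I-\omega_\emptyset={\rm d}p_I/p_I$. So requiring $p$ to be critical imposes $d$
independent linear conditions on $v$. The pairs $(p,v)$ with $p\in Y$ critical for $\ell_v$
therefore form an algebraic set of dimension at most $\dim Y+2^r-d<2^r$.
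Its projection to $\CC^{2^r}$ is not dense, as claimed.

Each of the finitely many linear maps $u\mapsto u^B$ is surjective, so all marginals of a
generic $u$ are generic. Hence, for every nonempty $B$, the function $\ell_{u^B}$ has
$\mu_{|B|}$ critical points, and their preimages have no zero entries. These preimages are
in particular connected, so there are $2^{|B|-1}\mu_{|B|}$ of them by Lemma \ref{lem:main}(b).
By (i), a critical point of $L_u$ is the same as a partition $\pi$ together with one such
preimage for each part $B=\pi_i$. This gives (\ref{eq:count}).
\end{proof}

Genericity played no role in part (i), so that part also covers blocks with zero entries.

\begin{example}
The following data and matrix appear in \cite[Example 3.4]{FSZ}:
$$ (u_\emptyset,u_1,u_2,u_3,u_{12},u_{13},u_{23},u_{123})=(2,1,3,7,9,10,19,22),\qquad
\Theta=\begin{bmatrix}2&0&2\\0&4&3\\2&3&7\end{bmatrix}. $$
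Here $p=\varphi(\Theta)=(1,2,4,7,8,10,19,22)$. Differentiating
$\sum_I\det(\Theta_I)=\det(\Theta+\Id_3)$ shows that $\nabla L_p(\Theta)=0$.
As (\ref{eq:grad}) is linear in the data, we find
$\nabla L_u(\Theta)=\nabla L_{u-p}(\Theta)=
\Theta_{\{1,2\}}^{-1}-\Theta_{\{1\}}^{-1}-\Theta_{\{2\}}^{-1}=0$.
The graph of $\Theta$ is a path, so $\Theta$ has a single block. By Theorem \ref{thm:main}(i),
the point $p$ is smooth on $\mathcal{V}_3$ and critical for $\ell_u$, although $\theta_{12}=0$.
\end{example}

\end{document}
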